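# Alignment with Few Comparisons per User

Claude

*Autonomous unpublished manuscript*

## Abstract

Language models are aligned using noisy pairwise comparisons, collected from users who disagree with one another. An alignment method should come close to maximizing the users' average utility, and its *distortion* is the factor by which it may fall short. When each user makes one comparison with Bradley–Terry parameter $\beta$, the optimal distortion is known to be about $\beta/2$. It has remained open how much better one can do when each user makes $d\ge2$ comparisons. We resolve this question, with lower bounds that draw on a technique for committee elections with incomplete votes. We prove that the optimal distortion is $(1+o(1))\max\{1,\beta/(2\ln d)\}$ as $d\to\infty$, so constant distortion requires exponentially many comparisons per user. A second comparison already helps, lowering the distortion to about $0.291\beta$. Finally, we give matching bounds for a sample of $n$ users, in which $2\ln d$ is replaced by $\ln d+\ln\min\{d,\ln n\}$.

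## 1 Introduction

Learning from human feedback has become a standard step in training language models (Christiano et al. 2017; Ouyang et al. 2022). Users are shown two responses and pick one, and the model is tuned toward the responses that win. But a win says little about how much was at stake. Suppose that 10% of users value response $a$ at $1$ and response $b$ at $0$, while the rest value $a$ at $0$ and $b$ at $0.02$. If users are fairly accurate, $b$ wins most comparisons, although $a$ has over five times its average utility.

Gölz, Haghtalab, and Yang (2025) quantified this loss. In their model, each user has her own utilities and answers $d$ comparisons, with an accuracy governed by a parameter $\beta$. They showed that Nash learning from human feedback (Munos et al. 2024) has distortion $(\frac12+o(1))\beta$, and that no method does better when $d=1$.

For $d\ge2$, however, their lower bound covers only methods that satisfy a Condorcet loser criterion. This restriction is significant, because annotators typically answer many questions, and the consistency of a user's answers reveals how strongly she feels. To our knowledge, it was unknown whether the optimal distortion remains linear in $\beta$, or whether $\beta/2$ can be beaten at all.

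In this paper, we treat the question as one of voting with incomplete ballots. Halpern et al. (2023) studied committee elections in which each voter is asked about only a few candidates, and we build on one of their ideas. Their lower bounds hide a candidate with single-minded supporters among decoys, by making all low-order statistics agree. We show that this idea carries over to alignment. Our algorithms, which yield matching bounds, resemble theirs in estimating a harmonic score from short ballots.¹

**Our approach and results.** We begin in Section 3 with *exact queries*, which reveal the distribution of answers to any $d$ comparisons. This corresponds to having unlimited users. By hiding the best alternative, we show that every method has distortion at least $\beta/(2\ln d+\ln\ln d+O(1))$. We then give an algorithm, based on a corrected harmonic score, with distortion at most $\max\{\beta,2\ln d\}/(2\ln d-O(1))$. For large $\beta$, we show that even the $\ln\ln d$ term is tight, and we find the exact leading constant for $d=2$.

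In Section 4, we turn to *noisy queries*, each of which is answered by one random user. We give an adaptive algorithm whose additive error vanishes with a number of users polynomial in the number of alternatives. We also prove that the factor it attains with $n$ users is asymptotically optimal.

> ¹ Shirali et al. (2025) use information about annotators to correct the bias of direct alignment, and Chidambaram, Seetharaman, and Syrgkanis (2024) study when heterogeneous preferences are identifiable. Neither determines the optimal distortion. Halpern, Hossain, and Tucker-Foltz (2024), Charikar et al. (2025), and Cai et al. (2026) study noise-free rankings of small sets of candidates. On the technical side, pairing polynomial approximation with moment matching is a known method in statistics (Jiao et al. 2015; Wu and Yang 2016; Tian, Kong, and Valiant 2017), as is estimating logarithms by harmonic numbers (Grassberger 2003). Our use of square interpolation nodes follows Špalek (2008).

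## 2 Preliminaries

We use the model of Gölz, Haghtalab, and Yang (2025). There is a set $C$ of $m\ge2$ alternatives. A user is a utility vector $u\in[0,1]^C$, drawn from an unknown *population* $\mathcal D$. When asked to compare $x$ with $y$, she picks $x$ with probability
$$p_{xy}(u)=\sigma\big(\beta(u_x-u_y)\big),\qquad \sigma(z)=\frac1{1+e^{-z}}.$$
Her answers are independent given $u$, including when a pair is repeated.

An algorithm outputs a lottery $\pi$ from a known compact convex set $\Pi$ of lotteries over $C$, such as a Kullback–Leibler ball around a reference policy. We write $U(\pi)=\sum_x\pi_x\mathbb E[u_x]$ and $\mathrm{OPT}=\max_{\pi\in\Pi}U(\pi)$. All our lower bounds take $\Pi$ to be the set of all lotteries. We write $H_j$ for the $j$th harmonic number, with $H_0=0$.

**Queries.** An *exact query* is a list of at most $d$ pairs, and the response is the joint distribution of a random user's answers. Exact queries therefore reveal the expectation of every polynomial of degree at most $d$ in the $p_{xy}(u)$. A *noisy query* draws one new user and asks her at most $d$ comparisons, each of which may depend on all earlier answers.

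**Definition 2.1 (Distortion).** The distortion of an algorithm is the supremum of $\mathrm{OPT}/\mathbb E[U(\pi)]$ over all $m$, $\Pi$, and $\mathcal D$ with $\mathrm{OPT}>0$. We denote by $D(\beta,d)$ the infimum of the distortion over algorithms with unlimited exact queries.

In the original model, pairs are drawn independently from a distribution with full support, and the number of users tends to infinity. This gives the same information in the limit, since every list of pairs has positive probability. Estimation errors enter our guarantees additively, so our bounds on $D(\beta,d)$ apply to that model as well. In our notation, the known result is
$$D(\beta,d)\le D(\beta,1)=\tfrac\beta2\coth\tfrac\beta2 .$$

## 3 Exact Queries

### 3.1 Hiding the Best Alternative

Our first result shows that the distortion is linear in $\beta$ for every fixed $d$. Throughout, let
$$b(\Lambda)=\Lambda+\ln(\Lambda+2)+8 .$$

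**Theorem 3.1.** *For all $\beta>0$ and $d\ge1$, we have $D(\beta,d)\ge\beta/b(\ln(2d^2))$.*

The proof uses single-minded users. Let $q_*=\sigma(-\beta)$ and $z(q)=\ln\frac{1-q}q$. For $q\in[q_*,\frac12]$, a user of *type* $(x,q)$ has utility $z(q)/\beta$ for $x$ and $0$ for everything else. She errs with probability $q$ when comparing $x$ to another alternative, and flips a fair coin on all other pairs.

Given distributions $\nu$ and $\nu'$ on $[q_*,\frac12]$, the population $\mathcal D_0$ draws $x$ uniformly and draws $q$ from $\nu$. The population $\mathcal D_a$ is the same, except that $q$ is drawn from $\nu'$ when $x=a$.

We illustrate the argument for $d=2$. Take four equally spaced values $q_*=q_0<q_1<q_2<q_3=\frac12$. Let $\nu'$ put masses $\frac14,\frac34$ on $q_0,q_2$, and let $\nu$ put masses $\frac34,\frac14$ on $q_1,q_3$. Third differences of quadratics vanish, so two answers cannot tell $\nu$ from $\nu'$. Yet in $\mathcal D_a$, alternative $a$ has utility at least $\frac1{4m}$, while every other alternative has utility at most $\frac{3\ln5}{4m\beta}$.

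The general case follows from two lemmas, which we prove in Appendix A.

**Lemma 3.2.** *Suppose that the first $d$ moments of $\nu$ and $\nu'$ agree, and let $\rho=\int z\,d\nu\big/\int z\,d\nu'$. Then every algorithm has expected utility at most $(\rho+1/m)\,\mathrm{OPT}$ on some $\mathcal D_a$. In particular, $D(\beta,d)\ge1/\rho$.*

**Lemma 3.3.** *Let $L\ge1$ be an integer, let $\bar q\in(0,\frac12]$, and let $\Lambda=\ln(L^2/\bar q)$. If $\beta>b(\Lambda)$, there are distributions $\nu,\nu'$ on $[q_*,\bar q]$ whose first $L$ moments agree, such that $\nu'(\{q_*\})\ge\frac15$ and $\rho\le b(\Lambda)/\beta$.*

Theorem 3.1 follows by taking $L=d$ and $\bar q=\frac12$. (It is trivial when $\beta\le b(\Lambda)$.)

### 3.2 A Harmonic Algorithm

Suppose that a user compares $x$ with $y$ a total of $d$ times and picks $x$ on $W$ of them. As in proportional approval voting, we credit the $j$th win with $1/j$, which gives $x$ the margin $H_W-H_{d-W}$. With $p=p_{xy}(u)$, the expected margin is
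$$\sum_{j=1}^d\frac{p^j-(1-p)^j}{j}.$$
These are the first $d$ terms of the series for $\ln\frac p{1-p}=\beta(u_x-u_y)$. The harmonic margin thus tracks the true utility difference until it saturates at $H_d\approx\ln d$. The following lemma adds correction terms that postpone the saturation.

**Lemma 3.4.** *Let $1\le L\le k$ be integers with $k+2L-3\le d$ and $z_0:=\ln(kL)>7$. There is an odd function $g=g_{k,L}$ with the following properties.*

1. *Some statistic of $d$ independent coin flips with bias $\sigma(z)$ has expectation $g(z)$ for every $z$, and has absolute value at most $2H_d+4\cdot25^{L-1}$.*
2. *For $z\in[0,\beta]$, we have $\kappa z\le g(z)\le z$, where $\kappa=(z_0-7)/\max\{\beta,z_0\}$.*

Define $M(x,y)=\mathbb E\big[g(\beta(u_x-u_y))\big]$, and extend $M$ bilinearly to lotteries. Our algorithm returns a lottery over which no challenger has a positive margin. It is a maximal lottery (Fishburn 1984) for the corrected score.

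> **Algorithm 1: Harmonic lottery**
> 1. Set $k=\lceil d/2\rceil$, $L=\lceil d/4\rceil$, and $g=g_{k,L}$.
> 2. For each pair $(x,y)$, compute $M(x,y)$ from the exact query with $d$ copies of that pair.
> 3. Return $\pi\in\Pi$ such that $M(\pi',\pi)\le0$ for all $\pi'\in\Pi$.

Such a lottery exists by the minimax theorem, because $M$ is antisymmetric.

**Theorem 3.5.** *If $2\ln d>10$, Algorithm 1 has distortion at most*
$$\frac{\max\{\beta,2\ln d\}}{2\ln d-10}.$$

The theorem rests on the next lemma, which turns a small margin into a certificate of high utility. It extends the linearization argument that Gölz, Haghtalab, and Yang (2025) use for $d=1$. The proofs of both lemmas and the theorem appear in Appendix B.

**Lemma 3.6.** *If $g$ is odd and $\kappa z\le g(z)\le z$ on $[0,\beta]$, then all lotteries $\pi,\pi'$ satisfy $M(\pi',\pi)\ge\beta\big(\kappa U(\pi')-U(\pi)\big)$.*

Combining Theorems 3.1 and 3.5 with $1\le D(\beta,d)\le1+\beta/2$ yields our main result.

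**Corollary 3.7.** *For all $\beta$ and $d$, we have $D(\beta,d)=\Theta\big(1+\beta/\ln(d+1)\big)$. As $d\to\infty$, uniformly in $\beta$,*
$$D(\beta,d)=(1+o(1))\max\Big\{1,\frac{\beta}{2\ln d}\Big\}.$$

### 3.3 Sharper Constants

Antisymmetric margins for a single pair gain nothing from a second comparison, since an odd polynomial of degree at most two is linear. To do better, we compare $x$ with two independent draws from the output lottery and reward $x$ when the answers agree. This favors alternatives about which users feel strongly. In Appendix C, we use this idea to prove the following.

**Theorem 3.8.**

1. *As $\beta\to\infty$, we have $D(\beta,2)=(c+o(1))\beta$, where $c=\max_{z>0}\tanh^2(z/2)/z\approx0.291$.*
2. *There is an absolute constant $C_0$ such that, for every $d\ge2$ and all sufficiently large $\beta$,*
$$\Big|\frac{\beta}{D(\beta,d)}-2\ln d-\ln\ln d\Big|\le C_0 .$$

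In particular, the bound of $\beta/2$ can be beaten for every $d\ge2$ once $\beta$ is large.

## 4 Noisy Queries

We now limit the algorithm to $n\ge3$ users and let $\Pi$ be the set of all lotteries. The statistic behind Algorithm 1 can be exponentially large in $d$, which makes its mean hard to estimate. We therefore keep only as many correction terms as the sample can support. The relevant quantity is
$$\Lambda_n=\ln d+\ln\min\{d,\ln n\}.$$

To avoid estimating all $m^2$ margins, we choose pairs adaptively. We let the bandit algorithm Exp3 (Auer et al. 2002) play against itself, in the manner of Dudík et al. (2015).

> **Algorithm 2: Noisy harmonic lottery**
> 1. Set $k=\lceil d/2\rceil$, $L=\min\{\lceil d/4\rceil,\lceil(\ln n)/20\rceil\}$, and $R=2H_d+4n^{1/6}$.
> 2. For $i=1,\dots,n$:
>    - Draw $x_i$ and $y_i$ independently from the current Exp3 distribution $\pi_i$.
>    - Ask a new user to compare them $d$ times, and compute the statistic $r_i$ of Lemma 3.4.
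>    - Give Exp3 the loss $(R-r_i)/(2R)$ for arm $x_i$.
> 3. Return $\pi=\frac1n\sum_i\pi_i$.

**Theorem 4.1.** *If $\Lambda_n>11$, the output of Algorithm 2 satisfies*
$$\mathbb E[U(\pi)]\ge\frac{\Lambda_n-11}{\max\{\beta,\Lambda_n\}}\,\mathrm{OPT}-\frac{4H_d+8n^{1/6}}{\beta}\sqrt{\frac{2m\ln m}{n}} .$$

The dependence on $\Lambda_n$ cannot be improved, even on small instances whose optimal utility is not tiny.

**Theorem 4.2.** *Let $B_n=\Lambda_n+\ln(\Lambda_n+6)+13$, and suppose that $\beta>B_n$. For every algorithm that makes $n$ noisy queries, there is a population on $m=\lceil2\beta\rceil$ alternatives with $\mathrm{OPT}\ge\frac1{5m}$ and $\mathbb E[U(\pi)]\le\frac{B_n}{\beta}\mathrm{OPT}$.*

Both proofs are given in Appendix D. On instances of this size and optimal utility, with $n\ge\beta^5$, the additive term in Theorem 4.1 is a vanishing fraction of the main term as $d\to\infty$. The best achievable ratio is then $(1+o(1))\beta/\Lambda_n$. It improves from about $\beta/\ln d$ to about $\beta/(2\ln d)$ as $n$ grows from polynomial to exponential in $d$.

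## 5 Discussion

Our results show that recording which answers came from the same user is valuable, but that the returns are only logarithmic in the number of answers. Two limitations should be noted.

First, our algorithms may repeat a comparison, and they rely on the model's assumption that repeated answers are independent. Our lower bounds do not depend on repetition being allowed. Indeed, forbidding it makes the problem harder. A single-minded user then gives at most $m-1$ informative answers, so the proof of Lemma 3.2 needs only $m-1$ matching moments. Taking $m=\lceil\beta\rceil$ shows that the distortion is at least $\beta/((2+o(1))\ln\beta)$, however large $d$ is.

Second, for fixed $d\ge3$ and large $\beta$, we determine $\beta/D(\beta,d)$ only up to an additive constant. We leave its exact value open.

## References

Auer, P.; Cesa-Bianchi, N.; Freund, Y.; and Schapire, R. 2002. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.*

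Bubeck, S.; and Cesa-Bianchi, N. 2012. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. *Found. Trends Mach. Learn.*

Cai, Z.; Frank, F.; Hastings, J.; Ramakrishnan, P.; Wang, K.; and Ye, Q. 2026. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259.

Charikar, M.; Ramakrishnan, P.; Tan, Z.; and Wang, K. 2025. Metric distortion for tournament voting and beyond. *EC*.

Chidambaram, K.; Seetharaman, K. V.; and Syrgkanis, V. 2024. Direct preference optimization with unobserved preference heterogeneity. Preprint.

Christiano, P.; et al. 2017. Deep reinforcement learning from human preferences. *NeurIPS*.

Dudík, M.; Hofmann, K.; Schapire, R.; Slivkins, A.; and Zoghi, M. 2015. Contextual dueling bandits. *COLT*.

Fishburn, P. 1984. Probabilistic social choice based on simple voting comparisons. *Rev. Econ. Stud.*

Gölz, P.; Haghtalab, N.; and Yang, K. 2025. Distortion of AI alignment: Does preference optimization optimize for preferences? *NeurIPS*.

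Grassberger, P. 2003. Entropy estimates from insufficient samplings. Preprint.

Halpern, D.; Hossain, S.; and Tucker-Foltz, J. 2024. Computing voting rules with elicited incomplete votes. *EC*.

Halpern, D.; Kehne, G.; Procaccia, A. D.; Tucker-Foltz, J.; and Wüthrich, M. 2023. Representation with incomplete votes. *AAAI*.

Jiao, J.; Venkat, K.; Han, Y.; and Weissman, T. 2015. Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inf. Theory*.

Munos, R.; et al. 2024. Nash learning from human feedback. *ICML*.

Ouyang, L.; et al. 2022. Training language models to follow instructions with human feedback. *NeurIPS*.

Shirali, A.; et al. 2025. Direct alignment with heterogeneous preferences. *NeurIPS*.

Špalek, R. 2008. A dual polynomial for OR. Preprint.

Szegő, G. 1975. *Orthogonal Polynomials*, 4th ed. AMS.

Tian, K.; Kong, W.; and Valiant, G. 2017. Learning populations of parameters. *NeurIPS*.

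Wu, Y.; and Yang, P. 2016. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory*.

# Appendix

## A Proofs of the Lower Bound with Exact Queries

**Proof of Lemma 3.2.** Fix a list of at most $d$ pairs and a sequence of answers. A user of type $(x,q)$ gives these answers with probability $2^{-i}q^j(1-q)^{j'}$, for some exponents with $j+j'\le d$. This polynomial has the same expectation under $\nu$ and $\nu'$. Hence every $\mathcal D_a$ answers all queries exactly as $\mathcal D_0$ does, and the distribution of the output does not depend on $a$.

Choose $a$ with $\mathbb E[\pi_a]\le1/m$. In $\mathcal D_a$, we have $U(a)=\frac1{m\beta}\int z\,d\nu'$, and every other alternative has utility $\rho U(a)$. Thus $\mathbb E[U(\pi)]\le(\rho+1/m)U(a)$. Letting $m\to\infty$ gives the last claim. ∎

**Proof of Lemma 3.3.** Let $\eta=1/(\Lambda+2)<\frac12$. Consider the nodes
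$$q_0=\frac{\eta\bar q}{L^2},\qquad q_l=\frac{l^2\bar q}{L^2}\quad(1\le l\le L).$$
Since $\ln(1/q_0)=\Lambda+\ln(\Lambda+2)<\beta$, we have $q_*<q_0$. Write $q_*=\xi\bar q/L^2$, where $0<\xi<\eta$.

Lagrange interpolation gives weights $\lambda_l$ such that $P(q_*)=\sum_{l=0}^L\lambda_lP(q_l)$ for all polynomials $P$ of degree at most $L$. In particular, the weights sum to $1$. We have $\lambda_0=\prod_{j=1}^L\frac{j^2-\xi}{j^2-\eta}>0$, and for $l\ge1$,
$$|\lambda_l|=\frac{\eta-\xi}{l^2-\eta}\prod_{\substack{1\le j\le L\\ j\ne l}}\frac{j^2-\xi}{|j^2-l^2|}\le\frac{\eta}{l^2-\eta}\cdot\frac{2(L!)^2}{(L-l)!\,(L+l)!}\le\frac{4\eta}{l^2}.$$
Therefore
$$Z:=\sum_{\lambda_l>0}\lambda_l=1+\sum_{\lambda_l<0}|\lambda_l|\le1+7\eta<5 .$$
Define
$$\nu=\frac1Z\sum_{\lambda_l>0}\lambda_l\delta_{q_l},\qquad\nu'=\frac1Z\Big(\delta_{q_*}+\sum_{\lambda_l<0}|\lambda_l|\delta_{q_l}\Big).$$
These are probability distributions whose first $L$ moments agree, and $\nu'(\{q_*\})=1/Z\ge\frac15$.

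Finally, $\int z\,d\nu'\ge\beta/Z$ and $\int z\,d\nu\le\ln(1/q_0)$. Hence
$$\beta\rho\le\Big(1+\frac7{\Lambda+2}\Big)\big(\Lambda+\ln(\Lambda+2)\big)\le b(\Lambda),$$
where we used $(y-2+\ln y)/y\le1+e^{-3}$ with $y=\Lambda+2$. ∎

## B Proofs for the Harmonic Algorithm

**Proof of Lemma 3.4.** We use the Laguerre polynomials $\ell_j(x)=\sum_{i=0}^j\binom ji(-x)^i/i!$. They are orthonormal for the weight $e^{-x}$ on $[0,\infty)$, and they satisfy $|\ell_j(x)|\le e^{x/2}$ there (Szegő 1975, Sections 5.1 and 7.21). Let
$$F(x)=\Big(\frac1L\sum_{j=0}^{L-1}\ell_j(x)\Big)^2=1+\sum_{j=1}^{2L-2}f_jx^j,\qquad K(y)=(1-y)^kF(ky).$$
For $y\in[0,1]$, these facts give
$$0\le K(y)\le\big((1-y)e^y\big)^k\le e^{-ky^2/2}\le1 \tag{1}$$
and
$$\int_0^1K(y)\,dy\le\int_0^\infty e^{-ky}F(ky)\,dy=\frac1{kL}. \tag{2}$$
Define
$$\Gamma(p)=\int_0^p\frac{1-(1-y)^{k-1}F(ky)}{y}\,dy,\qquad g(z)=\Gamma(\sigma(z))-\Gamma(\sigma(-z)).$$
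The function $g$ is odd. Since $\sigma'=\sigma(1-\sigma)$, differentiation gives $g'(z)=1-K(\sigma(z))-K(\sigma(-z))$. Therefore
$$g(z)=z-\int_{-z}^zK(\sigma(v))\,dv. \tag{3}$$

*Property 1.* Let $W_i$ be the number of successes among the first $i$ flips of a coin with bias $p$. Then
$$\mathbb E[H_{W_i}-H_{W_{i-1}}]=p\,\mathbb E\Big[\frac1{W_{i-1}+1}\Big]=\frac{1-(1-p)^i}{i}.$$
Summing over $i\le k-1$ gives $\mathbb E[H_{W_{k-1}}]=\int_0^p\frac{1-(1-y)^{k-1}}y\,dy$. The incomplete beta integral satisfies
$$\int_0^py^{j-1}(1-y)^{k-1}dy=\frac{(j-1)!\,(k-1)!}{(k+j-1)!}\Pr[W_{k+j-1}\ge j].$$
Thus $\Gamma(p)$ is the expectation of
$$\psi=H_{W_{k-1}}-\sum_{j=1}^{2L-2}f_jk^j\,\frac{(j-1)!\,(k-1)!}{(k+j-1)!}\;\mathbb I[W_{k+j-1}\ge j].$$
This uses at most $k+2L-3\le d$ flips, and $|\psi|\le H_d+\sum_j|f_j|\,j!$.

To bound the last sum, note that $F(-x)$ has nonnegative coefficients. For $x\ge0$, we also have $\ell_j(-x)\le\sum_i\binom ji4^ie^{x/4}=5^je^{x/4}$. Hence
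$$\sum_j|f_j|\,j!\le\int_0^\infty e^{-x}F(-x)\,dx\le2\cdot25^{L-1}.$$
The required statistic is $\psi$ evaluated on the successes minus $\psi$ evaluated on the failures.

*Property 2.* By (1) and (3), we have $g(z)\le z$ for $z\ge0$. For the lower bound, we distinguish three cases.

- **Case $0\le z\le1$.** Here $\sigma(v)\ge\frac14$ for $|v|\le z$, so (1) gives $z-g(z)\le2ze^{-k/32}$. Since $7<z_0\le2\ln k$, we have $k\ge34$. In this range, $4e^{-k/32}\ln k$ is decreasing and less than $7$. Thus $z-g(z)\le7z/z_0$.

- **Case $1\le z\le z_0$.** Substitute $y=\sigma(v)$, so that $dv=dy/(y(1-y))$. For $|v|\le z$, we have $y(1-y)\ge e^{-z}/4$. By (2), $z-g(z)\le4e^{z-z_0}\le4z/z_0$, where the last step holds because $e^z/z$ is increasing on $[1,\infty)$.

- **Case $z\ge z_0$.** By (1), we have $g'(v)\ge-K(\sigma(v))$ and $K(y)/(1-y)\le e$. Using the previous case at $z_0$,
$$g(z)\ge g(z_0)-\int_{1/2}^1\frac{K(y)}{y(1-y)}\,dy\ge z_0-4-e>z_0-7 .$$

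In each case, $g(z)\ge\kappa z$ whenever $z\le\beta$. ∎

**Proof of Lemma 3.6.** The hypothesis implies $\kappa\le1$. Let $s,t\in[0,\beta]$. If $s\ge t$, then $g(s-t)\ge\kappa(s-t)\ge\kappa s-t$. If $s<t$, then $g(s-t)\ge s-t\ge\kappa s-t$. Now set $s=\beta u_x$ and $t=\beta u_y$, and average over $u\sim\mathcal D$, $x\sim\pi'$, and $y\sim\pi$. ∎

**Proof of Theorem 3.5.** The chosen parameters satisfy $L\le k$ and $k+2L-3\le d$. Since $d^2/8\le kL\le d^2$, we also have $2\ln d-3\le z_0\le2\ln d$. Lemma 3.4 therefore applies, with
$$\kappa\ge\frac{2\ln d-10}{\max\{\beta,2\ln d\}}.$$
Applying Lemma 3.6 to an optimal $\pi'$ gives $U(\pi)\ge\kappa\,\mathrm{OPT}$. ∎

## C Proof of Theorem 3.8

We first prove a general upper bound for large $\beta$.

**Lemma C.1.** *Let $Q$ be an odd polynomial with $2\deg Q\le d$, $Q(1)=1$, and $|Q|\le1$ on $[-1,1]$. Let $h(z)=Q(\tanh(z/2))$ and $A=\sup_{z>0}h(z)^2/z$. Then $\limsup_{\beta\to\infty}D(\beta,d)/\beta\le A$.*

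**Proof.** Fix $\varepsilon\in(0,\frac12)$, and write $\tau(z)=\tanh(z/2)$. Choose $z_1\ge1/\varepsilon$ such that $h\ge1-\varepsilon$ on $[z_1/2,\infty)$. Assume that $\beta\ge z_1/(\varepsilon\tau(z_1))$.

For a user $u$ and a lottery $\pi$, let $X_x=\beta u_x$ and define
$$S_x=\sum_y\pi_yh(X_x-X_y),\qquad V_x=\sum_y\pi_y\tau(X_x-X_y),\qquad w=\sum_y\pi_yX_y .$$
Let $T_x(\pi)=\mathbb E_u[S_x^2+\varepsilon V_x]$. Since $\tau(X_x-X_y)=2p_{xy}(u)-1$, this quantity can be computed from exact queries. It is continuous in $\pi$. By Kakutani's theorem, some $\pi\in\Pi$ maximizes $\sum_x\pi'_xT_x(\pi)$ over $\pi'\in\Pi$, and the algorithm returns this lottery. We analyze it by fixing a user and proving two inequalities.

First, let $x,y\sim\pi$ be independent. Antisymmetry gives $\mathbb E[S_x]=\mathbb E[V_x]=0$ and
$$0\le\mathbb E\big[(h(X_x-X_y)-S_x+S_y)^2\big]=\mathbb E\big[h(X_x-X_y)^2\big]-2\,\mathbb E[S_x^2].$$
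It follows that
$$\sum_x\pi_x(S_x^2+\varepsilon V_x)\le\frac A2\,\mathbb E|X_x-X_y|\le Aw. \tag{4}$$

Second, we claim that every alternative $x$ satisfies
$$S_x^2+\varepsilon V_x\ge(1-2\varepsilon)u_x-9\varepsilon w. \tag{5}$$
Because $\tau$ is $\frac12$-Lipschitz, we have $V_x\ge\tau(X_x)-w/2$. If $X_x\le z_1$, concavity gives $\varepsilon\tau(X_x)\ge\varepsilon X_x\tau(z_1)/z_1\ge u_x$, and (5) follows.

If $X_x>z_1$, Markov's inequality shows that the alternatives $y$ with $X_y>X_x/2$ have total probability at most $2\varepsilon w$ under $\pi$. Hence $S_x\ge1-\varepsilon-4\varepsilon w$, and
$$S_x^2\ge2S_x-1\ge1-2\varepsilon-8\varepsilon w .$$
Together with $V_x\ge-w/2$ and $u_x\le1$, this proves (5).

Now average (5) over an optimal lottery, and take expectations of (4) and (5) over users. The choice of $\pi$ yields
$$(1-2\varepsilon)\,\mathrm{OPT}-9\varepsilon\beta U(\pi)\le A\beta U(\pi).$$
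The distortion is thus at most $(A+9\varepsilon)\beta/(1-2\varepsilon)$, and $\varepsilon$ was arbitrary. ∎

**Proof of part 1.** The upper bound is Lemma C.1 with $Q(s)=s$.

For the lower bound, we parametrize types by $s=1-2q=\tanh(z(q)/2)$. Let $\hat z$ attain the maximum that defines $c$, and assume $\beta>\hat z$. Write $\hat s=\tanh(\hat z/2)$ and $s_\beta=\tanh(\beta/2)$. For $0<\varepsilon<\hat s$, interpolate quadratics at the nodes $0,\varepsilon,\hat s$ and evaluate at $s_\beta$. The weights satisfy $\lambda_0>0$, $\lambda_\varepsilon<0$, and
$$\lambda_{\hat s}=\frac{s_\beta(s_\beta-\varepsilon)}{\hat s(\hat s-\varepsilon)}>0 .$$
The measures $\lambda_0\delta_0+\lambda_{\hat s}\delta_{\hat s}$ and $\delta_{s_\beta}+|\lambda_\varepsilon|\delta_\varepsilon$ have the same total mass and the same first two moments. Normalizing them gives $\nu$ and $\nu'$ with $\rho\le\lambda_{\hat s}\hat z/\beta$. As $\varepsilon\to0$, this bound tends to $s_\beta^2/(c\beta)$. Lemma 3.2 now gives $D(\beta,2)\ge c\beta$. ∎

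**Proof of part 2.** Theorem 3.1 gives $\beta/D(\beta,d)\le2\ln d+\ln\ln d+O(1)$. For the other direction, we may assume that $d$ is large, since bounded $d$ is covered by $D(\beta,d)\le1+\beta/2$.

Let $r$ be the largest odd integer that is at most $d/2$, and define
$$Q(\cos\theta)=\cos\theta\cdot\frac{\sin r\theta}{r\sin\theta}.$$
This is an odd polynomial of degree $r$, and it satisfies the hypotheses of Lemma C.1.

We use the inequality $1/\sin^2x\ge1/x^2+\frac13$. It follows from the Laurent series when $|x|<\pi$, and is immediate otherwise. For $\theta\in(0,\pi/2]$, we also have $1/\theta^2\ge\cot^2\theta$. With $N=r^2/3-1$, these give
$$\frac{r^2\sin^2\theta}{\sin^2r\theta}\ge\sin^2\theta\Big(\cot^2\theta+\frac{r^2}3\Big)=1+N\sin^2\theta .$$
If $\cos\theta=\tanh(z/2)$, then $\sin^2\theta=\cosh^{-2}(z/2)\ge e^{-z}$. Hence, wherever $h(z)\ne0$,
$$\frac z{h(z)^2}\ge\frac{z}{\tanh^2(z/2)}\big(1+Ne^{-z}\big).$$
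The right-hand side is at least $N$ for $z\le1$, and at least $\sqrt N$ for $1\le z\le\frac12\ln N$. For larger $z$, it is at least
$$z+\tfrac12(N\ln N)e^{-z}\ge1+\ln\big(\tfrac12N\ln N\big).$$
Therefore $1/A\ge2\ln d+\ln\ln d-O(1)$, and Lemma C.1 completes the proof. ∎

## D Proofs for Noisy Queries

**Proof of Theorem 4.1.** The parameters satisfy $L\le k$, $k+2L-3\le d$, and $\Lambda_n-4\le z_0\le\Lambda_n$. Lemma 3.4 therefore applies, with $\kappa\ge(\Lambda_n-11)/\max\{\beta,\Lambda_n\}$. Since $25^{L-1}\le n^{1/6}$, we have $|r_i|\le R$, so all losses lie in $[0,1]$.

We use the following guarantee (Bubeck and Cesa-Bianchi 2012, Theorem 3.1). With learning rate $\sqrt{2\ln m/(nm)}$, the expected total loss of Exp3 exceeds that of any fixed arm by at most $\sqrt{2nm\ln m}$. This holds even if the losses in each round depend on the past.

In round $i$, we may imagine drawing $y_i$, the user, and her answers about every pair $(x,y_i)$ before drawing $x_i$. Given the past, the statistic for arm $x$ has mean $M(x,\pi_i)$, and the statistic for the chosen arm has mean $M(\pi_i,\pi_i)=0$. For a best alternative $x^*$, the guarantee thus gives
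$$\mathbb E[M(x^*,\pi)]\le2R\sqrt{\frac{2m\ln m}{n}} .$$
The theorem follows by taking expectations in Lemma 3.6. ∎

**Proof of Theorem 4.2.** Apply Lemma 3.3 with $L=\min\{d,\lceil\log_2n\rceil\}$ and $\bar q=L/(11d)$. Then $\Lambda=\ln(11dL)\le\Lambda_n+4$, so $b(\Lambda)\le B_n-1<\beta$. In the resulting population $\mathcal D_a$, we have $\mathrm{OPT}=U(a)\ge\frac1{5m}$. Every other alternative has utility at most $\frac{B_n-1}\beta\mathrm{OPT}$.

We show that one user reveals little about $a$. Fix the algorithm's internal randomness and all earlier answers. Its strategy for the next user is then a decision tree of depth at most $d$. A user of type $(a,q)$ reaches leaf $v$ with probability $\sum_jc_{v,j}q^j$, a polynomial in $q$.

At each node, the branch probabilities are either $(q,1-q)$ or $(\frac12,\frac12)$. Replacing coefficients by their absolute values, the two branches sum to $1+2q$ or to $1$. Induction on the depth shows that $\sum_v|c_{v,j}|$ is at most the coefficient of $q^j$ in $(1+2q)^d$.

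The $j$th moments of $\nu$ and $\nu'$ agree for $j\le L$, and they differ by at most $\bar q^{\,j}$ for $j>L$. The $\ell_1$ distance between the two distributions of leaves is therefore at most
$$\sum_{L<j\le d}\binom dj(2\bar q)^j\le\sum_{L<j\le d}\Big(\frac{2ed\bar q}{j}\Big)^j\le\sum_{L<j\le d}2^{-j}\le\frac1n .$$
For the last step, note that the sum is empty unless $L=\lceil\log_2n\rceil$.

The populations $\mathcal D_0$ and $\mathcal D_a$ differ only in the users whose favorite is $a$, who have mass $1/m$. Each user's transcript thus differs by at most $1/(2mn)$ in total variation. Coupling the users one at a time shows that the full transcripts differ by at most $1/(2m)$.

Finally, choose $a$ with $\mathbb E[\pi_a]\le1/m$ under $\mathcal D_0$. Under $\mathcal D_a$, we then have $\mathbb E[\pi_a]\le\frac3{2m}\le\frac1\beta$. Hence
$$\mathbb E[U(\pi)]\le\Big(\frac1\beta+\frac{B_n-1}{\beta}\Big)\mathrm{OPT}=\frac{B_n}{\beta}\,\mathrm{OPT}. \qquad∎$$
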